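# A Hardy inequality at positive energy, and Strichartz estimates for potentials of critical decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Strichartz estimates of Burq, Planchon, Stalker and Tahvildar-Zadeh for the Schrödinger and wave equations with potentials of critical decay. One differential inequality shows that Hardy's inequality improves for functions with narrow spectral support. Parseval's identity for trigonometric polynomials turns this into the weighted space-time estimates for both equations. The proof uses no resolvents.

## 1. Introduction

Let $n\ge3$, $\lambda=(n-2)/2$, and write $x=r\theta$ with $r=|x|$. Let $V\in C^1(\mathbb R^n\setminus\{0\})$ be real, and put $\tilde V=-\partial_r(rV)$. The hypotheses of [BPST] are that, for some $M,\delta>0$ and all $r>0$:

- **(A1)** $r^2|V|\le M$;
- **(A2)** $-\Delta_\theta+\lambda^2+r^2V(r\theta)\ge\delta^2$ on $L^2(\mathbb S^{n-1})$;
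- **(A3)** $-\Delta_\theta+\lambda^2+r^2\tilde V(r\theta)\ge\delta^2$ on $L^2(\mathbb S^{n-1})$.

Let $P$ be the Friedrichs extension of $-\Delta+V$ from $C_c^\infty(\mathbb R^n\setminus\{0\})$, and let $D=\sqrt{-\Delta}$. An unmarked norm $\|\cdot\|$ is an $L^2$ norm. Time norms are taken over $\mathbb R$.

**Theorem 1** ([BPST, Theorems 1 and 2]). *Assume (A1)–(A3).*

*(a) If $2\le p\le\infty$ and $\frac2p+\frac nq=\frac n2$, then*
$$\|e^{-itP}f\|_{L^p_tL^q_x}\le C\|f\|.$$

*(b) If $2<p\le\infty$, $\frac2p+\frac{n-1}q=\frac{n-1}2$ and $\sigma=\frac1p+\frac nq-\frac{n-1}2$, then the solution of $u_{tt}+Pu=0$ with data $(f,g)$ satisfies*
$$\|D^\sigma u\|_{L^p_tL^q_x}\le C\big(\|f\|_{\dot H^{1/2}}+\|g\|_{\dot H^{-1/2}}\big).$$

*The constants depend only on $n,p,M,\delta$.*

### Previous proofs

The shortest proof I know in the literature combines [BPST] with D'Ancona's simplification [D]. It has four steps.

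1. Bound $r^{-1}(P+z^2)^{-1}r^{-1}$ uniformly for $\operatorname{Re}z>0$. In [BPST] this uses conjugation by $e^{zr}$, an unbounded multiplier cut off at both ends, and a separate Hardy lemma with a $z$-dependent weight. Barceló, Vega and Zubeldia [BVZ] and Bouclet and Mizutani [BM] extended this resolvent bound to more general operators.
2. Apply Kato's theory of smooth operators [K] to bound $r^{-1}e^{-itP}f$ in $L^2_{t,x}$.
3. Transfer the bound to the wave equation. In [BPST] this takes complex interpolation, a commutator theorem and a Mellin transform computation. D'Ancona replaced these by an abstract theorem: if $A$ is $P$-smooth, then $AP^{-1/4}$ is $\sqrt P$-smooth.
4. Treat $Vu$ as a source term for the free equation, following Rodnianski and Schlag [RS].

### What is new

We replace steps 1–3 by a direct proof of the following inequality and one application of Parseval's identity.

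**Proposition 2.** *Let $C_\delta=(2+\delta^{-1})(2+\delta^{-2})$. For all $k>0$ and $u\in\operatorname{Dom}P$,*
$$k\,\|r^{-1}u\|^2\le C_\delta\,\|(P-k^2)u\|\,\|P^{1/2}u\|. \tag{1}$$
*In particular, if the spectral support of $u$ for $P$ lies in $[a,b]$, with $0\le a<b$, then the choice $k^2=b$ gives*
$$\|r^{-1}u\|^2\le C_\delta\,(b-a)\,\|u\|^2. \tag{2}$$

Hardy's inequality gives (2) with $b$ in place of $b-a$. The improvement comes from the multiplier
$$(1+kr)^{-1}(2x\cdot\nabla+n-1).$$
Its coefficients are real and bounded, and the resulting identity can be arranged to have the right sign on each sphere. This removes the complex spectral parameter, the conjugation, the cutoffs and the weighted Hardy lemma. Neither Kato's nor D'Ancona's theorem is needed.

Bounded radial multipliers go back to Morawetz [M] and Lavine [L]. Energies on spheres are also a classical tool; see [RT] and [LLST] for their use in resolvent estimates. The equivalence of bounds like (2) with smoothing estimates is due to Kato [K]. We prove the direction we need by rounding the spectrum, a device used on bounded time intervals by Thomann [Th]. Step 4 is unchanged.

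Sections 2–5 contain the whole proof, and quote no estimate for an operator with a potential. Section 6 recovers the resolvent bound of [BPST] and shows that (A3) can be weakened.

## 2. Passing to the cylinder

Put $r=e^s$, let a prime denote $\partial_s$, and set
$$v(s,\theta)=r^\lambda u(r\theta),\qquad W=r^2V,\qquad L=L(s)=-\Delta_\theta+\lambda^2+W.$$
For functions on the cylinder $\mathbb R\times\mathbb S^{n-1}$, we write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb S^{n-1})$ at fixed $s$. Thus $\|v\|^2=\int|v|^2\,ds$.

Since $r^2\tilde V=W-W'$, the hypotheses read
$$\|W\|_\infty\le M,\qquad L\ge\delta^2,\qquad L-W'\ge\delta^2.$$
Since $r^2\Delta=(\partial_s+\lambda)^2-\lambda^2+\Delta_\theta$, we have
$$r^{\lambda+2}(-\Delta+V)u=-v''+Lv. \tag{3}$$

Let $Q$ be the quadratic form of $-\Delta+V$. For $u\in C_c^\infty(\mathbb R^n\setminus\{0\})$, and by density for $u\in H^1$, we have $\|v\|=\|r^{-1}u\|$, $\|rv\|=\|u\|$, and
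$$\begin{aligned}
\|\nabla u\|^2&=\|v'\|^2+\|\nabla_\theta v\|^2+\lambda^2\|v\|^2,\\
Q(u)&=\|v'\|^2+\int(Lv,v)\,ds\ \ge\ \|v'\|^2+\delta^2\|v\|^2.
\end{aligned}\tag{4}$$
Both forms control $\|v\|^2$, and they differ by at most $M\|v\|^2$. They are therefore comparable, and $\operatorname{Dom}P^{1/2}=H^1$. Interpolation and duality give
$$\|P^{\alpha/2}f\|\simeq\|D^\alpha f\|,\qquad -1\le\alpha\le1. \tag{5}$$

Finally, if $u\in\operatorname{Dom}P$, then $\Delta u=Vu-Pu$ is locally in $L^2$ away from the origin. Hence $v\in H^2_{\rm loc}(\mathbb R\times\mathbb S^{n-1})$.

## 3. Proof of Proposition 2

Put $\rho=kr$ and $h=r^{\lambda+1}(P-k^2)u$. Then $\rho'=\rho$ and $\|h\|=\|(P-k^2)u\|$, and (3) becomes
$$v''=Lv-\rho^2v-rh.$$
Define
$$E=|v'|^2+\rho^2|v|^2,\qquad F=E-(Lv,v)+\operatorname{Re}(v',v).$$
The function $F$ is locally absolutely continuous because $v\in H^2_{\rm loc}$ and $W\in C^1$. It is integrable on $\mathbb R$ because $u\in H^1$. The equation gives, almost everywhere,
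$$\begin{aligned}
\big[E-(Lv,v)\big]'&=2\rho^2|v|^2-(W'v,v)-2r\operatorname{Re}(h,v'),\\
\big[\operatorname{Re}(v',v)\big]'&=|v'|^2-\rho^2|v|^2+(Lv,v)-r\operatorname{Re}(h,v).
\end{aligned}\tag{6}$$
Adding these and using $L-W'\ge\delta^2$, we get
$$F'\ge E+\delta^2|v|^2-r\,|h|\,|2v'+v|.$$
Since $L\ge0$ and $\rho|v||v'|\le E/2$, we also have
$$\rho F\le\big(\rho+\tfrac12\big)E.$$
These two inequalities and $r/(1+\rho)\le1/k$ yield
$$\Big(\frac F{1+\rho}\Big)'=\frac{(1+\rho)F'-\rho F}{(1+\rho)^2}\ \ge\ \frac{\frac12\rho^2+\delta^2}{(1+\rho)^2}\,|v|^2-\frac1k\,|h|\,|2v'+v|. \tag{7}$$
By Cauchy–Schwarz, $(1+\rho)^2\le(2+\delta^{-2})(\frac12\rho^2+\delta^2)$. So the coefficient of $|v|^2$ in (7) is at least $(2+\delta^{-2})^{-1}$.

As $F$ is integrable, it tends to zero along some sequence $s\to-\infty$ and along some sequence $s\to+\infty$. Integrating (7) between these points and passing to the limit, we obtain
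$$k\|v\|^2\le(2+\delta^{-2})\,\|h\|\,\|2v'+v\|.$$
By (4), $\|2v'+v\|\le(2+\delta^{-1})\|P^{1/2}u\|$. This proves (1). ∎

## 4. The weighted space-time estimates

**Proposition 3.** *For $f\in L^2$ and $f\in\operatorname{Dom}P^{1/4}$ respectively,*
$$\|r^{-1}e^{-itP}f\|_{L^2_{t,x}}^2\le2\pi C_\delta\|f\|^2,\qquad
\|r^{-1}e^{-it\sqrt P}f\|_{L^2_{t,x}}^2\le4\pi C_\delta\|P^{1/4}f\|^2.$$

*Proof.* Let $H$ be $P$ or $\sqrt P$. For $\varepsilon>0$ put
$$f_j=\mathbf 1_{[(j-1)\varepsilon,\,j\varepsilon)}(H)f,\qquad u_\varepsilon(t)=\sum_{1\le j\le\varepsilon^{-2}}e^{-ij\varepsilon t}f_j.$$
Parseval's identity for this trigonometric polynomial gives
$$\int_{-\pi/\varepsilon}^{\pi/\varepsilon}\|r^{-1}u_\varepsilon(t)\|^2\,dt=\frac{2\pi}\varepsilon\sum_{1\le j\le\varepsilon^{-2}}\|r^{-1}f_j\|^2. \tag{8}$$

If $H=P$, then (2) applies to $f_j$ with $b-a=\varepsilon$. So (8) is at most $2\pi C_\delta\|f\|^2$.

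If $H=\sqrt P$, then (2) applies with $b-a=(2j-1)\varepsilon^2$. So (8) is at most
$$4\pi C_\delta\sum_j j\varepsilon\|f_j\|^2\le4\pi C_\delta\big(\|P^{1/4}f\|^2+\varepsilon\|f\|^2\big).$$

As $\varepsilon\to0$, the spectral theorem gives $u_\varepsilon(t)\to e^{-itH}f$ in $L^2$ for each $t$. Fatou's lemma, first in $x$ and then in $t$, finishes the proof. ∎

## 5. Proof of Theorem 1

We use the same three standard facts as [BPST].

- **Free Strichartz estimates** [KT]. The free Schrödinger group satisfies
$$\Big\|e^{it\Delta}f-i\int_0^te^{i(t-\tau)\Delta}G(\tau)\,d\tau\Big\|_{L^2_tL_x^{\frac{2n}{n-2}}}\lesssim\|f\|+\|G\|_{L^2_tL_x^{\frac{2n}{n+2},2}}. \tag{9}$$
This Lorentz-space form is given by [KT, Theorem 10.1]. For $p,q,\sigma$ as in (b),
$$\|D^\sigma e^{\pm itD}f\|_{L^p_tL^q_x}\lesssim\|D^{1/2}f\|. \tag{10}$$
- **Hölder's inequality in Lorentz spaces** [O]. Since $r^{-1}\in L^{n,\infty}$, we have $\|G\|_{L^{\frac{2n}{n+2},2}}\lesssim\|rG\|$.
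- **The Christ–Kiselev lemma** [CK]. Let $K(t,\tau):X\to Y$ be a continuous family of bounded operators between Banach spaces. Suppose $G\mapsto\int_{\mathbb R}K(t,\tau)G(\tau)\,d\tau$ has norm $N$ from $L^2_tX$ to $L^p_tY$, with $p>2$. Then the same operator with $\int_0^t$ in place of $\int_{\mathbb R}$ has norm at most $C_pN$.

By density and (5), we may take Schwartz data whose Fourier transforms vanish near $0$. Then $u\in C(\mathbb R;H^1)$ for either equation. By (A1) and (4), $Vu\in C(\mathbb R;\dot H^{-1})$. So the free Duhamel formula holds with source term $Vu$.

**(a)** Let $u=e^{-itP}f$. By (9) with $G=Vu$, Hölder's inequality, (A1) and Proposition 3,
$$\|u\|_{L^2_tL_x^{\frac{2n}{n-2}}}\lesssim\|f\|+\|rVu\|_{L^2_{t,x}}\le\|f\|+M\|r^{-1}u\|_{L^2_{t,x}}\lesssim\|f\|.$$
This is the endpoint $p=2$. Interpolation with $\|u(t)\|=\|f\|$ gives the other pairs.

**(b)** Here $u=\cos(t\sqrt P)f+\sin(t\sqrt P)P^{-1/2}g$. By (A1), Proposition 3 and (5),
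$$\|rVu\|_{L^2_{t,x}}\lesssim\|P^{1/4}f\|+\|P^{-1/4}g\|\lesssim\|f\|_{\dot H^{1/2}}+\|g\|_{\dot H^{-1/2}}. \tag{11}$$
Proposition 3 also applies to $V=0$, with $\delta=\lambda$. Its dual form is then
$$\Big\|D^{-1/2}\int_{\mathbb R}e^{\mp i\tau D}G(\tau)\,d\tau\Big\|\lesssim\|rG\|_{L^2_{t,x}}.$$
Composing this with (10) and applying the Christ–Kiselev lemma gives
$$\Big\|D^\sigma\int_0^t\frac{\sin((t-\tau)D)}D\,G(\tau)\,d\tau\Big\|_{L^p_tL^q_x}\lesssim\|rG\|_{L^2_{t,x}}. \tag{12}$$
(To make the kernel continuous, insert a factor $\chi(D)$ with $\chi\in C_c^\infty(0,\infty)$ and $0\le\chi\le1$. The bound is uniform in $\chi$, so we may let $\chi\uparrow1$.)

Now apply (10), (11) and (12) to
$$u(t)=\cos(tD)f+\frac{\sin(tD)}D\,g-\int_0^t\frac{\sin((t-\tau)D)}D\,Vu(\tau)\,d\tau.$$
This completes the proof of Theorem 1. ∎

## 6. Two complements

Neither result of this section is used above.

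### 6.1. The resolvent bound

The estimate [BPST, Theorem 3], which we bypassed, also has a short proof on the cylinder. We use the multiplier of [BPST], but write the identity so that no weighted Hardy lemma is needed.

**Proposition 4.** *Assume (A1)–(A3). If $\kappa=\operatorname{Re}z>0$ and $\phi\in C_c^\infty(\mathbb R^n\setminus\{0\})$, then*
$$\|r^{-1}(P+z^2)^{-1}r^{-1}\phi\|\le\delta^{-1}(4+\delta^{-2})^{1/2}\,\|\phi\|.$$

*Proof.* Let $u=(P+z^2)^{-1}r^{-1}\phi$, $h=r^{\lambda+1}\phi$ and $y=v'+zrv$. Then $\|h\|=\|\phi\|$, and (3) gives
$$y'=Lv-h+zr(y+v),\qquad (y+v)'=Lv-h+(1+zr)y.$$
The function $\Psi=\operatorname{Re}(y,y+v)-(Lv,v)$ is integrable and locally absolutely continuous, as in Section 3. Its derivative is
$$\Psi'=|y|^2+((L-W')v,v)+\kappa r\big[\,|y|^2+|y+v|^2+2(Lv,v)\big]-\operatorname{Re}(h,2y+v).$$
The bracket is nonnegative. Integrating as before, we get
$$\|y\|^2+\delta^2\|v\|^2\le\|h\|\big(2\|y\|+\|v\|\big)\le\|h\|\,(4+\delta^{-2})^{1/2}\big(\|y\|^2+\delta^2\|v\|^2\big)^{1/2},$$
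and the claim follows. ∎

### 6.2. A weaker hypothesis

**Proposition 5.** *Theorem 1 remains true if (A3) is replaced by the condition $\gamma L-W'\ge\delta^2$ for some $\gamma\in[1,2)$. The constants then also depend on $\gamma$.*

*Proof.* Sections 4 and 5 use (A3) only through (1), so it suffices to prove (1) with some constant. In the notation of Section 3, put
$$\eta=\tfrac13\sqrt{2-\gamma},\qquad m=\frac1{1+\eta\rho},\qquad \beta=m+(\gamma-1)m^2,$$
and let $\Phi=m\,[E-(Lv,v)]+\beta\operatorname{Re}(v',v)$. Since $m'=m^2-m$, the identities (6) give
$$\begin{aligned}
\Phi'={}&\gamma m^2|v'|^2+(2-\gamma)m^2\rho^2|v|^2+m\Big[\big(2-(2-\gamma)m\big)(Lv,v)-(W'v,v)\Big]\\
&+\beta'\operatorname{Re}(v',v)-r\operatorname{Re}(h,2mv'+\beta v).
\end{aligned}$$
The bracket is at least $\delta^2|v|^2$, because $2-(2-\gamma)m\ge\gamma$ and $L\ge0$. Since $|\beta'|\le3\eta\rho m^2$, half of the first two terms absorbs $\beta'\operatorname{Re}(v',v)$. Hence
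$$\Phi'\ge\frac{\frac92\eta^2\rho^2+\delta^2}{(1+\eta\rho)^2}\,|v|^2-\frac2{\eta k}\,|h|\,\big(|v'|+|v|\big).$$
We conclude as after (7). ∎

The case $\gamma=1$ is (A3), and the new condition is strictly weaker. For example, $W=e^{\frac32\sin s}-\lambda^2$ satisfies (A1), (A2) and the condition with $\gamma=7/4$, but violates (A3). Under a related virial condition, with an additional hypothesis on $(x\cdot\nabla)^2V$, a resolvent bound was obtained by Mourre's method in [BM].
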